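\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\ct}{\mathsf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dul}{D_{\rm ul}}
\newcommand{\Ddl}{D_{\rm dl}}

\begin{document}

\title{On the Largest Multiplexing Gain from Transmit Correlation Diversity in Multiuser MIMO Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Once channel training is accounted for, the multiplexing gain of a multiuser MIMO system with isotropic fading saturates at a quarter of the coherence time $T$. Nam, Caire, Ko, and Ha showed that user covariance matrices of rank $r$ raise this limit by a factor $\lfloor M/r\rfloor$, where $M$ is the number of antennas, if the users form groups with orthogonal eigenspaces. We remove that hypothesis and show that this factor is not the ceiling. For every $M$, $r$, $T$, and number of users $K$, the largest multiplexing gain over all rank-$r$ covariances is $\max_{n\le\min\{M,K\}} n(1-\max\{1,n-M+r\}/T)$, both in the uplink with arbitrary coding and in the pilot-aided downlink. In the uplink, almost every choice of covariances attains it if $T\ge\min\{K,M-r+1\}$. A downlink with output feedback and arbitrary coding can do strictly better. We determine its optimum exactly in three parameter ranges, and to within an additive $T$ in general. Finally, for any given covariances with linearly independent user channels, we find the exact downlink multiplexing gain for all large $T$, and for all $T\ge 2K-1$ if the covariances commute.
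\end{abstract}

\begin{IEEEkeywords}
Broadcast channel, degrees of freedom, feedback, noncoherent capacity, transmit correlation, massive MIMO.
\end{IEEEkeywords}

\section{Introduction}

A base station with $M$ antennas can serve $\min\{M,K\}$ of its $K$ users at once if the channels are known. Under block fading the channels must be learned anew every $T$ symbols. For independent and identically distributed (i.i.d.) Rayleigh fading, the work of Zheng and Tse \cite{ZT} then limits the multiplexing gain to $n(1-n/T)$ with $n=\min\{M,K,\lfloor T/2\rfloor\}$, which never exceeds $T/4$.

Spatial correlation relaxes this limit. Building on joint spatial division and multiplexing \cite{JSDM}, Nam, Caire, Ko, and Ha \cite{NCKH} studied the \emph{unitary structure}. There the users form $G=M/r$ equal groups, each group has a common eigenspace of dimension $r$, and these eigenspaces are mutually orthogonal. The groups can share their pilots, and the main result of \cite{NCKH} (Sec.~IV-B there) gives pilot-aided systems the multiplexing gain
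\begin{align}\label{eq:old}
Gq^*\Big(1-\frac{q^*}{T}\Big),\qquad q^*=\min\Big\{r,\frac KG,\Big\lfloor\frac T2\Big\rfloor\Big\}.
\end{align}
This effect, called transmit correlation diversity, lifts the saturation level from $T/4$ to $GT/4$.

Later work has extended achievability beyond the unitary structure. Zhang, Ngo, Yang, and Nosratinia \cite{ZNYN} obtained achievable degrees of freedom (DoF) for overlapping eigenspaces without feedback. Their outer bound concerns two users who know their channels for free. Active channel sparsification \cite{ACS} selects beams and users so that a short pilot suffices. The pre-log factor $(1-1/T)\min\{M,K\}$ was obtained in \cite{NCDP} for random eigenspaces in the limit $r/M\to0$. Related point-to-point results cover channel matrices of finite differential entropy \cite{NYG}, correlation in time \cite{KRDH}, and sparse channels whose angles are redrawn in every block \cite{XZLJZ}. To our knowledge, two questions have remained open. How large can the multiplexing gain be when only the rank is prescribed? What is its value for given covariances with no special structure?

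Theorem~\ref{thm:1} answers the first question for all $(M,K,r,T)$, in the uplink and in the pilot-aided downlink. The answer does not saturate when $M$ and $K$ grow with $M/r>1$ fixed. One might expect the same formula to hold for every downlink scheme with feedback. Theorem~\ref{thm:2} disproves this. It gives the true optimum in three ranges, and bounds it to within an additive $T$ elsewhere. Theorem~\ref{thm:3} answers the second question for the downlink when the user channels are linearly independent and the coherence time is long enough. Only pre-log factors are considered, so the power offsets also studied in \cite{NCKH} play no role here.

Section~\ref{sec:pre} sets up the model. Section~\ref{sec:rank} optimizes over covariances of a given rank, and Section~\ref{sec:given} treats fixed covariances. Section~\ref{sec:con} lists what is left open. The proofs are in the appendices.

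\emph{Notation:} $A^\ct$, $A^+$, $\|A\|$, and $\sigma_j(A)$ are the Hermitian transpose, pseudoinverse, spectral norm, and $j$th largest singular value of $A$. The standard basis vectors are $e_i$, differential entropy is $\hh(\cdot)$, and logarithms are binary. Constants may depend on the dimensions and the covariances, but not on the power $P$.

\section{Preliminaries}\label{sec:pre}

\subsection{System Model}

User $k$ has one antenna and channel $h_k=U_kw_k$, where $U_k\in\C^{M\times r}$ has full column rank and $w_k\sim\mathcal{CN}(0,I)$. Its covariance is $R_k=U_kU_k^\ct$, with arbitrary nonzero eigenvalues. We write
\[
\nu=M-r
\]
for the rank deficiency. The channels are independent across users, constant over a block of $T\ge2$ symbols, and independent across blocks. All terminals know the \emph{tuple} $(R_1,\dots,R_K)$, and none is told the realization of $H=[h_1,\dots,h_K]$. ``Almost every tuple'' refers to Lebesgue measure on $(U_1,\dots,U_K)$.

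One block of the uplink or the downlink is given by
\[
Y=HX+Z\quad(X\in\C^{K\times T}),\qquad Y=H^\ct X+Z\quad(X\in\C^{M\times T}),
\]
respectively. The noise has i.i.d.\ $\mathcal{CN}(0,1)$ entries, and $\E\|X\|_F^2\le TP$ on average over the blocks. Each user has its own message. The uplink has no feedback. The downlink has ideal feedback: each transmitted vector may depend on all earlier outputs of all users, including those of the current block.

If $C(P)$ is the sum capacity per symbol, the multiplexing gain is $\limsup_{P\to\infty}C(P)/\log P$. We work with $T$ times this quantity, the DoF per block, denoted by $\Dul$ and $\Ddl$. All our lower bounds also hold for the limit inferior.

\subsection{Pilot-Aided Systems}

A set of channels is \emph{independent on} a subspace $\Vc\subseteq\C^M$ if the functionals $x\mapsto h_k^\ct x$ on $\Vc$ are almost surely linearly independent. The following class contains the systems behind \eqref{eq:old}.

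\begin{defi}[Pilot-Aided Downlink]\label{def:1}
A pilot-aided downlink consists of $n$ users, an $n$-dimensional subspace $\Vc$ on which their channels are independent, and $\tau$ fixed pilot symbols whose noiseless observation determines these channels on $\Vc$. The pilots are sent by the base station in frequency-division duplex (FDD), and by the $n$ users in time-division duplex (TDD). Zero-forcing in the remaining symbols yields $n(T-\tau)$ DoF.
\end{defi}

\section{Impact of the Covariance Rank on the Multiplexing Gain}\label{sec:rank}

\subsection{Uplink and Pilot-Aided Downlink}

\begin{thm}\label{thm:1}
For $1\le r\le M$, $K\ge1$, and $T\ge2$, let
\begin{align}\label{eq:Dstar}
D^*=\max_{1\le n\le\min\{M,K\}}\ n\big(T-\max\{1,n-\nu\}\big).
\end{align}
\begin{itemize}
\item[(a)] Every tuple satisfies $\Dul\le D^*$, even if the users cooperate. No pilot-aided downlink, FDD or TDD, has more than $D^*$ DoF.
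\item[(b)] There is a tuple of diagonal covariances for which the uplink and both pilot-aided downlinks attain $D^*$.
\item[(c)] If $T\ge\min\{K,\nu+1\}$, then $\Dul=D^*$ for almost every tuple.
\end{itemize}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:1}.
\end{IEEEproof}

The maximum in \eqref{eq:Dstar} is attained at
\[
n^*=\min\Big\{M,\ K,\ \max\Big\{\nu+1,\Big\lfloor\frac{T+\nu}2\Big\rfloor\Big\}\Big\}.
\]
For $n>\nu$ the objective is $n(T+\nu-n)$, which is the Zheng--Tse expression for a block longer by $\nu$ symbols.

\begin{rem}
The choice $n=Gq^*$ gives $n-\nu=q^*-(G-1)(r-q^*)$. Hence $D^*/T$ is at least \eqref{eq:old}, and it is strictly larger whenever $G\ge2$ and $1<q^*<r$. The tuple in (b) lets all users share a few eigendirections, which the base station avoids; in FDD this is an instance of the scheme in \cite{ACS}. Part (c) needs no such alignment. The receiver learns the span of the channels from the data, as in subspace-based blind estimation \cite{MCV}, and intersects it with each eigenspace.
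\end{rem}

\begin{ex}
Let $T=32$. For $(M,K,r)=(64,32,16)$, \eqref{eq:old} equals $24$, whereas almost every tuple gives the uplink the multiplexing gain $31$. For $(M,K,r)=(256,256,64)$, i.i.d.\ fading gives $8$, \eqref{eq:old} gives $32$, and $D^*/T\approx187$.
\end{ex}

\subsection{Downlink with Arbitrary Coding}

We now drop Definition~\ref{def:1}. Let $\Ddl^{\max}$ be the supremum of $\Ddl$ over all tuples of rank $r$, and put
\[
n_0=\min\Big\{M,K,\Big\lceil\frac T2\Big\rceil\Big\},\qquad K_0=\nu+1+\Big\lfloor\frac{\nu}{T-1}\Big\rfloor .
\]

\begin{thm}\label{thm:2}
Every tuple satisfies
\begin{align}\label{eq:ub}
\Ddl\le\min\big\{K(T-1),\ n_0(T-n_0)+K\nu,\ T(\nu+T)\big\}.
\end{align}
This bound is attained by some tuple in each of the following cases.
\begin{itemize}
\item[(i)] If $K\le K_0$, then $\Ddl^{\max}=K(T-1)$.
\item[(ii)] If $K\le\min\{M,\lceil T/2\rceil\}$, then $\Ddl^{\max}=D^*$.
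\item[(iii)] If $2K\nu\le(n_0-1)(n_0+2)$, then $\Ddl^{\max}=n_0(T-n_0)+K\nu$.
\end{itemize}
For all values of the parameters,
\begin{align}\label{eq:gap}
\min\Big\{K\Big(1-\frac1T\Big),\,M-r\Big\}\le\frac{\Ddl^{\max}}T\le\min\Big\{K\Big(1-\frac1T\Big),\,M-r+T\Big\}.
\end{align}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:2}.
\end{IEEEproof}

The second term of \eqref{eq:ub} says that each dimension missing from a user's eigenspace adds at most one DoF to the i.i.d.\ value. In the large-array limit of \cite{NCKH}, where $T$ and $G=M/r>1$ are fixed and $M,K\to\infty$, the two sides of \eqref{eq:gap} have ratio tending to one. The optimal multiplexing gain in that limit is $\min\{K(1-1/T),M(1-1/G)\}+O(T)$, in place of $GT/4$.

Two schemes go beyond $D^*$. The first, used in (i), makes the whole block depend on the data, including the symbol that the users take as their reference. It needs no feedback. The second, used in (iii), trains most users on a new direction while serving those who cannot see that direction. Using one user's data as another user's pilot goes back to product superposition \cite{LN,ZNYN}.

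\begin{ex}
For $(M,K,r,T)=(2,3,1,2)$, case (i) gives $\Ddl^{\max}=3$, while $D^*=2$. For $(M,K,r,T)=(128,128,127,32)$, case (iii) gives the multiplexing gain $12$, while $D^*/T=8.5$ and i.i.d.\ fading gives $8$.
\end{ex}

The same converse shows that the saturation in \eqref{eq:old} is caused by the unitary structure, and not by the restriction to pilots.

\begin{corol}\label{cor:1}
Under the unitary structure, $\Ddl=Gq^*(T-q^*)$.
\end{corol}

\section{Fundamental Limits for Given Covariances}\label{sec:given}

In this section the tuple is fixed and $H$ has rank $K$ almost surely, so that $K\le M$. The users may have different ranks, except in part (c) below.

\begin{defi}[Training Cost]
The cost of a $K$-dimensional subspace $\Vc\subseteq\C^M$ is $c(\Vc)=\sum_k\dim(U_k^\ct\Vc)$. We call $\Vc$ admissible if the $K$ channels are independent on it. The training cost $c^*$ is the least cost of an admissible subspace.
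\end{defi}

When the covariances commute, we call the vectors of a common eigenbasis \emph{beams}. A user \emph{sees} a beam if the corresponding eigenvalue is nonzero, and the \emph{degree} of a beam is the number of users who see it. A set of beams is \emph{matchable} if its members can be assigned to distinct users who see them.

\begin{thm}\label{thm:3}
Suppose that $H$ has rank $K$ almost surely.
\begin{itemize}
\item[(a)] For every tuple, $\Ddl\ge KT-c^*$. Equality holds for all $T\ge T_0$, where $T_0$ depends only on the tuple.
\item[(b)] If the covariances commute, one can take $T_0=2K-1$, and $c^*$ is the least total degree of a matchable set of $K$ beams.
\item[(c)] Let $\rho$ be the least real number $\rho\ge1$ with $(K-\rho)(r-\rho)\le M-K$. For almost every tuple of rank $r$ and every $T\ge2K-1$,
\[
K(T-\lceil\rho\rceil)\le\Ddl\le K(T-\rho).
\]
\end{itemize}
\end{thm}
\begin{IEEEproof}
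See Appendix~\ref{app:3}.
\end{IEEEproof}

\begin{rem}
Part (b) covers the beam-domain model of large linear arrays \cite{JSDM,ACS}, with arbitrary overlaps. The matchable sets form a transversal matroid, so the greedy algorithm finds $c^*$. The threshold $2K-1$ cannot be lowered in general: with i.i.d.\ fading and $T=2K-2$, serving $K-1$ users is better than serving $K$.
\end{rem}

Part (c) and Theorem~\ref{thm:1}(c) show that the two links differ. Take $(M,K,r)=(64,32,16)$ and $T\ge63$. Almost every tuple costs one symbol per user in the uplink, and between $14$ and $15$ symbols per user in the downlink with feedback.

\section{Concluding Remarks}\label{sec:con}

The factor $\lfloor M/r\rfloor$ describes the unitary structure exactly, but it is not the most that covariances of rank $r$ can offer. Their largest benefit is governed by the rank deficiency $M-r$, and it can grow linearly with the array at a fixed coherence time.

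The results are complete for the extremal problem in the uplink and in the pilot-aided downlink. For the unrestricted downlink they fall short in two respects. Outside the three ranges of Theorem~\ref{thm:2} we have only bounds, such as \eqref{eq:gap}. Theorem~\ref{thm:3} does not cover linearly dependent channels or short blocks, and its threshold $T_0$ is not explicit for a general tuple.

\appendices

\section{Auxiliary Lemmas}

Put $\ell_j(A)=\log(1+\sigma_j(A)^2)$, which is zero when $j$ exceeds the rank of $A$, and put $\ell=\ell_1(X)$. Fix $\epsilon>0$ and let $\theta=1+\sum_k\|w_k\|^2+\|Z\|_F^2$. We write $f\lesssim g$ if $f\le g+C\epsilon\ell+C_\epsilon\theta$ with $C$ independent of $\epsilon$, and we use the same sign between expectations. The mean of $\theta$ is constant and $\E\ell\le\log(1+TP)$. Hence, if the information per block is $\lesssim D\,\E\ell$ for every $\epsilon$, there are at most $D$ DoF.

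Weyl's inequality and the Cauchy--Schwarz inequality give
\begin{align}\label{eq:weyl}
\ell_j(AX+Z)\le\ell_j(X)+\log(1+\|A\|^2+\|Z\|^2).
\end{align}
This holds pointwise, so it remains valid under feedback. We bound output entropies by the duality inequality $\hh(Y)\le\E[-\log Q(Y)]$, valid for every density $Q$ \cite{LM}. The following choice of $Q$ is due to Ngo, Yang, and Guillaud \cite{NYG}.

\begin{lem}\label{lem:Q}
There is a probability density $Q$ on $\C^{a\times b}$ such that
\[
-\log Q(Y)=\sum_{j\le\min\{a,b\}}(a+b-2j+1+\epsilon)\,\ell_j(Y)+C_\epsilon .
\]
\end{lem}
\begin{IEEEproof}
In terms of the ordered variables $\lambda_j=\sigma_j(Y)^2$, Lebesgue measure has density proportional to $\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_j\lambda_j^{|a-b|}\le\prod_j\lambda_j^{a+b-2j}$. Thus $\prod_j(1+\lambda_j)^{-(a+b-2j+1+\epsilon)}$ is integrable.
\end{IEEEproof}

For the downlink, define
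\[
\Sigma_k(X)=I+X^\ct R_kX,\qquad \Phi(X)=\sum_k\log\det\Sigma_k(X).
\]
The next lemma uses the fact that the channel posterior stays Gaussian under feedback, as in \cite{Chen}.

\begin{lem}\label{lem:fb}
Let $Q$ be any density on $\C^{K\times T}$. The sum rate per block of a reliable downlink code is at most $\E[-\log Q(Y)-\Phi(X)]+o(1)$, where $(X,Y)$ belongs to a uniformly chosen block and $o(1)$ vanishes with the code length.
\end{lem}
\begin{IEEEproof}
Let $W$ comprise the messages and any randomness of the encoder. By Fano's inequality it suffices to bound the mutual information between $W$ and all outputs. The entropy of the outputs is at most the sum over blocks of $\E[-\log Q(Y)]$.

Given $W$ and all outputs before symbol $t$ of a block, the inputs $X_{\le t}$ of that block are known. The likelihood of $(w_1,\dots,w_K)$ factors over the users, so these vectors are conditionally independent and Gaussian. The outputs at symbol $t$ are therefore conditionally independent Gaussians, with variances $\det\Sigma_k(X_{\le t})/\det\Sigma_k(X_{<t})$. The product over $t$ telescopes. Hence each block contributes $\E\Phi(X)+KT\log(\pi e)$ to the conditional entropy given $W$.
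\end{IEEEproof}

\begin{lem}\label{lem:est}
Consider a one-block scheme with independent $\mathcal{CN}(0,1)$ data symbols that transmits $\sqrt P\bar X$, where $\bar X$ is bounded in probability as $P\to\infty$. Suppose that $D$ data symbols $s$ have estimates $\hat s$ at their intended receivers with $\sqrt P(\hat s-s)$ bounded in probability. Then $D$ DoF are achievable.
\end{lem}
\begin{IEEEproof}
Replace by zero every entry of $\bar X$ whose modulus exceeds $\log P$. This alters the scheme with vanishing probability. The power becomes $O(P\log^2P)$, which does not affect the pre-log.

Given $\eta>0$, choose $B$ so that $|\hat s-s|\le B/\sqrt P$ with probability at least $1-\eta$ for large $P$. Under the product of the marginals this event has probability at most $B^2/P$. Data processing gives $I(s;\hat s)\ge(1-\eta)\log(P/B^2)-1$. Now code each symbol position across blocks with its own random Gaussian codebook.
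\end{IEEEproof}

\begin{lem}\label{lem:train}
Let $\Vc_1,\dots,\Vc_T$ be subspaces and $\Ac_1,\dots,\Ac_T$ sets of users. Suppose that for every $t$:
\begin{itemize}
\item[1)] for each $k\in\Ac_t$ and almost every $(x_1,\dots,x_{t-1})\in\prod_{i<t}\Vc_i$, the vectors $U_k^\ct x_i$, $i<t$, span a space containing $U_k^\ct\Vc_t$;
\item[2)] the channels of $\Ac_t$ are independent on $\Vc_t$.
\end{itemize}
Then $\Ddl\ge\sum_t|\Ac_t|$.
\end{lem}
\begin{IEEEproof}
Let the columns of $V_t$ be an orthonormal basis of $\Vc_t$, and let $F_t$ have the rows $h_k^\ct V_t$, $k\in\Ac_t$. From the past normalized inputs $\bar X_{<t}$ and the fed-back outputs, the base station forms $\hat F_t$ with rows
\[
P^{-1/2}\,y_{k,<t}\,(U_k^\ct\bar X_{<t})^+\,U_k^\ct V_t .
\]
It sends $\sqrt P\bar x_t$, where $\bar x_t=V_t[\hat F_t^+s_t+(I-\hat F_t^+\hat F_t)g_t]$. Here $s_t$ holds the data and $g_t$ is an independent standard Gaussian vector.

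Let $x_t^\circ$ be the same expression with $F_t$ in place of $\hat F_t$. Given $H$, the vectors $x_t^\circ$ have a joint density on $\prod_t\Vc_t$. So, almost surely, each $U_k^\ct X^\circ_{<t}$ has the largest rank possible on $\prod_{i<t}\Vc_i$. On the open set of inputs with these ranks the pseudoinverses are continuous, and 1) holds throughout by continuity. On that set the error in row $k$ of $\hat F_t$ is exactly $P^{-1/2}z_{k,<t}(U_k^\ct\bar X_{<t})^+U_k^\ct V_t$.

Fix the channels, data, and noise, and let $P\to\infty$. By induction on $t$ and 2), we have $\hat F_t=F_t+O(P^{-1/2})$ and $\bar x_t\to x_t^\circ$ almost surely. Hence $y_{k,t}=\sqrt Ps_{k,t}+O(1)$ for $k\in\Ac_t$, and Lemma~\ref{lem:est} applies.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:1}}\label{app:1}

\subsection{Uplink Converse}

The uplink is memoryless over blocks, so we bound $I(X;Y)$ for an arbitrary input law with $\E\|X\|_F^2\le TP$. Denote the rows of $X$ by $x_k$.

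For $m\le\min\{K,T\}$, select distinct users $k_1,\dots,k_m$ greedily: $k_j$ maximizes the distance $\delta_j$ of its row from the span of the rows already selected. All rows lie within $\delta_j$ of a space of dimension at most $j-1$, so $\sigma_j(X)\le\sqrt K\delta_j$. Gram--Schmidt gives an orthonormal basis $b_1,\dots,b_T$, depending on $X$, with $|x_{k_j}b_j|=\delta_j$ and $x_{k_j}b_i=0$ for $i>j$.

Neither $h_{k_j}$ nor $Zb_j$ enters $Yb_i$ for $i>j$. Conditioning on all other channels and noise columns, we obtain for $j\le m$
\begin{align}\label{eq:pivot}
\hh(Yb_j\mid X,Yb_{j+1},\dots,Yb_T)\ge\E\log\det(I+\delta_j^2R_{k_j})\ge r\,\E\ell_j(X)-O(1).
\end{align}
For $j>m$ the left side is at least the entropy of the noise.

Take $m=\min\{M,K,T\}$. Lemma~\ref{lem:Q}, \eqref{eq:weyl}, and \eqref{eq:pivot} give
\[
I(X;Y)\lesssim\E\sum_{j\le m}(T+\nu-2j+1)\,\ell_j(X).
\]
The $\ell_j(X)$ are nonnegative and nonincreasing in $j$, so summation by parts yields
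\begin{align}\label{eq:ul1}
\Dul\le\max_{0\le n\le m}n(T+\nu-n).
\end{align}
There are three cases.

\emph{Case 1: $K\le\nu+1$.} Split $Z$ into $K$ i.i.d.\ Gaussian parts $Z_k$, and give the receiver every $h_kx_k+Z_k$. These are parallel channels. Each reduces to one user and $r$ antennas, for which \eqref{eq:ul1} gives $T-1$. Hence $\Dul\le K(T-1)=D^*$.

\emph{Case 2: $K>\nu+1$ and $T\ge\nu+1$.} The function $n(T+\nu-n)$ is nondecreasing on the integers $0\le n\le\nu+1$. For $n\ge\nu+1$ it is the objective in \eqref{eq:Dstar}. Since $\nu+1\le\min\{M,K\}$, \eqref{eq:ul1} gives $\Dul\le D^*$.

\emph{Case 3: $K>\nu+1$ and $T\le\nu$.} Here \eqref{eq:ul1} is not enough. We show that one column of $Y$ carries no DoF once its direction has been described.

Select only $m=T-1$ users, so that $b_T$ annihilates their rows. Let $L=\lceil\ell\rceil$. There is a set of $O(2^{L(T-1)})$ unit vectors in $\C^T$ such that every unit vector is, up to a phase, within $2^{-L/2}$ of one of them. Let $\xi$ be such an approximation of $b_T$. Put
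\[
L_k=\lceil\log(1+|x_kb_T|^2)\rceil\le L,\qquad \Lambda=(L,\xi,L_1,\dots,L_K).
\]
The entropy of an integer $L\ge0$ is at most $\epsilon\E L+C_\epsilon$, and $\log(L+1)\le\epsilon L+C_\epsilon$. So the entropy of $\Lambda$ is $\lesssim(T-1)\E\ell$.

The matrix $\Gamma=I+\sum_k2^{L_k}R_k$ is a function of $\Lambda$. Since $|x_k\xi|\le|x_kb_T|+1$, the covariance of $Y\xi$ given $X$ is at most $4\Gamma$. Given $X$, the vector $Yb_T$ is Gaussian with covariance $I+\sum_k|x_kb_T|^2R_k$, which is at least a constant multiple of $\Gamma$. Therefore
\begin{align}\label{eq:last}
\hh(Y\xi\mid\Lambda)\le\hh(Yb_T\mid X)+O(1).
\end{align}
Complete $\xi$ to a unitary matrix $[\Xi,\xi]$ determined by $\Lambda$. Lemma~\ref{lem:Q} for $M\times(T-1)$ matrices gives $\hh(Y\Xi\mid\Lambda)\lesssim\E\sum_{j<T}(M+T-2j)\ell_j(X)$.

Now $I(X;Y)$ is at most the entropy of $\Lambda$ plus $\hh(Y\Xi\mid\Lambda)+\hh(Y\xi\mid\Lambda)-\hh(Y\mid X)$. By \eqref{eq:pivot} and \eqref{eq:last},
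\[
I(X;Y)\lesssim(T-1)\E\ell+\E\sum_{j<T}(\nu+T-2j)\ell_j(X)\le(T-1)(\nu+1)\E\ell ,
\]
because the coefficients in the sum are positive and add up to $(T-1)\nu$. Taking $n=\nu+1$ in \eqref{eq:Dstar} shows that $(T-1)(\nu+1)\le D^*$.

\subsection{Pilot-Aided Converse}

Clearly $n\le\min\{M,K\}$ and $\tau\ge1$, so it suffices to show $\tau\ge n-\nu$. Each selected user has $\dim(U_k^\ct\Vc)\ge n-\nu$ independent coefficients on $\Vc$. By Gaussianity, a coefficient is determined by the observations only if it is a linear combination of them. In FDD only $\tau$ observations involve user $k$, so $\tau\ge n-\nu$.

In TDD let $\tau'\le\tau$ be the rank of the $n$ pilot sequences. We may assume $\tau'<n$. After a change of basis, the observations are the vectors $h_j+\sum_{k\notin J}a_{kj}h_k$, $j\in J$, for a set $J$ of $\tau'$ users. A linear combination that does not involve the channels in $J$ must apply to the $j$th vector a functional that annihilates $U_j$. Such combinations form a space of dimension at most $\tau'\nu$. This space must contain the coefficients of the other $n-\tau'$ users. Hence $(n-\tau')(n-\nu)\le\tau'\nu$, which is $n\le\nu+\tau'$.

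\subsection{Achievability}

Let $n=n^*$ and $\tau=\max\{1,n-\nu\}$. Then $\tau\le\min\{n,r,T-1\}$ and $r-\tau\le M-n$. Only the first $n$ users are active. Let $\Psi$ be an $n\times\tau$ Vandermonde matrix with distinct nodes and rows $\psi_k$, so that any $\tau$ rows are independent.

\emph{Part (b).} Let $R_k$ be diagonal. Its support consists of the cyclic window $\{k,\dots,k+\tau-1\}$ modulo $n$ among the first $n$ antennas, together with the last $r-\tau$ antennas. The base station uses only the first $n$ antennas. The effective $n\times n$ channel has independent entries and a nonzero diagonal, so it is almost surely invertible.

Each user sees $\tau$ of these antennas, and each antenna sees $\tau$ users. Thus the pilot matrix $\Psi$, sent in either direction, reveals the effective channel up to $O(P^{-1/2})$. Inverting the estimate and applying Lemma~\ref{lem:est} gives $n(T-\tau)$ DoF in all three systems.

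\emph{Part (c).} The hypothesis implies $n\le T$. The users send $\sqrt P[\Psi,S]$ with i.i.d.\ Gaussian data $S$, and this matrix has rank $n$ almost surely. Let $H$ now denote the $n$ active channels. Consider the linear map
\begin{align}\label{eq:inj}
(w_k',a_k)_{k\le n}\longmapsto\Big((U_kw_k'-Ha_k)_{k\le n},\ \sum_kU_kw_k'\psi_k\Big),\qquad w_k'\in\C^r,\ a_k\in\C^n .
\end{align}
Its entries are polynomials in $(U_k,w_k)_{k\le n}$. It is injective for the tuple of part (b) with $h_k=e_k$. Indeed, for an element of the kernel, the first component confines $U_kw_k'$ to the $k$th window, and the second then forces it to vanish. Hence \eqref{eq:inj} is injective outside a proper algebraic subset. By Fubini's theorem, for almost every tuple it is injective almost surely. In particular, $H$ has rank $n$.

Let $\Pi$ be the orthogonal projector that annihilates the columns of $H$, and let $\hat\Pi$ be the one that annihilates the top $n$ left singular vectors of $Y$. Then $\hat\Pi=\Pi+O(P^{-1/2})$ almost surely. The receiver solves by least squares the equations
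\[
\hat\Pi U_kw_k'=0\quad(k\le n),\qquad\sum_kU_kw_k'\psi_k=P^{-1/2}Y_{\le\tau}.
\]
The true $w_k$ satisfy them up to $O(P^{-1/2})$. The coefficient matrix converges to an injective one, by \eqref{eq:inj}. So $H$, and then $S$, is recovered up to $O(P^{-1/2})$. Lemma~\ref{lem:est} gives $n(T-\tau)=D^*$ DoF.

\section{Proof of Theorem \ref{thm:2} and Corollary \ref{cor:1}}\label{app:2}

\subsection{The First Two Bounds}

The matrix $R_k$ dominates a constant multiple of the projector $\Pi_k$ onto its range. Since $X-\Pi_kX$ has rank at most $\nu$, we have $\sigma_j(\Pi_kX)\ge\sigma_{j+\nu}(X)$. Hence $\Phi(X)\ge K\sum_{j>\nu}\ell_j(X)-O(1)$. With $Q$ from Lemma~\ref{lem:Q} and $m=\min\{M,K,T\}$, \eqref{eq:weyl} gives
\begin{align}\label{eq:group}
-\log Q(Y)-\Phi(X)\lesssim\sum_{j\le m}(T-2j+1)\ell_j(X)+K\nu\ell\le\big(n_0(T-n_0)+K\nu\big)\ell .
\end{align}
Lemma~\ref{lem:fb} now gives the second bound in \eqref{eq:ub}.

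Inequality \eqref{eq:group} is pointwise. It therefore applies to any group of users, with $\C^M$ replaced by the span of their eigenspaces and $X$ by its projection onto that span. For a partition into groups we use the product of the corresponding densities in Lemma~\ref{lem:fb}, and the bounds add. Groups of one user have $\nu=0$ and $n_0=1$, which gives $K(T-1)$.

The groups of the unitary structure also have $\nu=0$, which gives $Gq^*(T-q^*)$. This value is achieved by the scheme of \cite{NCKH}, or by Lemma~\ref{lem:train} with $q^*$ users and $q^*$ eigendirections in each group. Corollary~\ref{cor:1} follows.

\subsection{The Third Bound}

We give each input a label that determines every $\Sigma_k(X)$ up to constant factors. Let $L=\lceil\ell\rceil$ and $\mathcal E_k=\{a\in\C^T:a^\ct\Sigma_k(X)a\le1\}$. As in Auerbach's lemma, choose $a_1,\dots,a_T\in\bigcup_k\mathcal E_k$ to maximize $|\det[a_1,\dots,a_T]|$, and say $a_j\in\mathcal E_{k_j}$. By Cramer's rule, every vector of $\bigcup_k\mathcal E_k$ is a combination of the $a_j$ with coefficients of modulus at most one.

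The label consists of $L$ and, for each $j$, three items:
\begin{itemize}
\item the index $k_j$;
\item the cell of $a_j$ in a grid of mesh $2^{-L/2}$, which has $O(2^{LT})$ possible values because $\|a_j\|\le1$;
\item the cell of $Xa_j$ in a grid of mesh one, which has $O(2^{L\nu})$ possible values because $\|Xa_j\|\le2^{L/2}$ and $\|U_{k_j}^\ct Xa_j\|\le1$.
\end{itemize}
There are thus $O(2^{LT(\nu+T)})$ labels for each $L$.

Suppose that $X$ and $X'$, with vectors $a_j$ and $a_j'$, have the same label. Then
\[
\|(X-X')a_j\|\le\|Xa_j-X'a_j'\|+\|X'\|\,\|a_j'-a_j\|=O(1).
\]
Hence $\|(X-X')a\|=O(1)$ on every $\mathcal E_k$, so $\Sigma_k(X')\preceq C\Sigma_k(X)$ for all $k$. By symmetry the reverse inequality holds too.

Pick one representative $X'$ for each label. Let $Q$ be the mixture, with weights proportional to $2^{-L(T(\nu+T)+\epsilon)}$, of the laws under which the rows $y_k$ of $Y$ are independent and $y_k^\ct\sim\mathcal{CN}(0,\Sigma_k(X'))$. We have $y_k^\ct=X^\ct U_kw_k+z_k^\ct$, which implies $y_k\Sigma_k(X)^{-1}y_k^\ct\le\|w_k\|^2+\|z_k\|^2$ pointwise. Keeping only the mixture component of the label of $X$ gives
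\[
-\log Q(Y)-\Phi(X)\lesssim T(\nu+T)\,\ell .
\]
Lemma~\ref{lem:fb} completes the proof of \eqref{eq:ub}.

\subsection{Achievability in Case (i) and in \eqref{eq:gap}}

Let $m=\nu+1$ and $n=\min\{K,K_0\}$, so that $n(T-1)+1\le mT$. Choose $u_1,\dots,u_n\in\C^m$ in linearly general position, and let $R_k={\rm diag}(u_ku_k^\ct,I_{r-1})$. The base station uses the first $m$ antennas. User $k$ then receives an unknown scalar multiple of $u_k^\ct X$, plus noise.

Let $s_k\in\C^{1\times(T-1)}$ be the data of user $k$, and let $\mathcal W_k$ be the hyperplane $\{a\in\C^T:(1,s_k)a=0\}$. Fix $j$, and consider the following linear functionals of $X\in\C^{m\times T}$: the $T$ entries of $u_j^\ct X$, and $u_k^\ct Xa$ for $k\ne j$ and $a$ in a basis of $\mathcal W_k$.

These functionals are almost surely independent. Independence is a Zariski-open condition on the hyperplanes, so one example suffices. Take coordinate hyperplanes, with the $n-1$ omitted coordinates spread as evenly as possible over the $T$ columns. Each column of $X$ is then tested against at most $\lceil(n(T-1)+1)/T\rceil\le m$ distinct vectors $u_k$, and these are independent.

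Consequently there is $X_j$ with $u_j^\ct X_j=(1,s_j)$ and with $u_k^\ct X_j$ a multiple of $(1,s_k)$ for every $k$. A combination $\bar X$ of $X_1,\dots,X_n$ with independent Gaussian coefficients satisfies $u_k^\ct\bar X=\alpha_k(1,s_k)$, with all $\alpha_k\ne0$ almost surely. The base station sends $\sqrt P\bar X$. Each user divides its last $T-1$ outputs by the first one, and obtains $s_k+O(P^{-1/2})$.

Lemma~\ref{lem:est} gives $n(T-1)$ DoF, which proves (i). Since $K_0(T-1)>\nu T$, it also proves the lower bound in \eqref{eq:gap}. The upper bound in \eqref{eq:gap} is contained in \eqref{eq:ub}.

\subsection{Achievability in Cases (ii) and (iii)}

In case (ii) we have $n_0=K$. The minimum of the first two terms of \eqref{eq:ub} is then $K(T-\max\{1,K-\nu\})\le D^*$, and Theorem~\ref{thm:1}(b) achieves $D^*$.

In case (iii), list each $t\in\{2,\dots,n_0\}$ exactly $t$ times in a row. The list has $(n_0-1)(n_0+2)/2\ge K\nu$ entries. Deal its first $K\nu$ entries cyclically to the $K$ users. Since $t\le n_0\le K$, each user $k$ receives a set $J_k$ of $\nu$ distinct values.

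Let the coordinates $h_{k,i}$, $i\notin J_k$, be i.i.d.\ Gaussian, and let $h_{k,i}=\beta_{k,i}h_{k,1}$ for $i\in J_k$, with constants $\beta_{k,i}$. Each covariance has rank $r$. If the $\beta_{k,i}$ were drawn from a density, $H$ would have a density. We can therefore fix them so that all square submatrices of $H$ are almost surely invertible.

Apply Lemma~\ref{lem:train} with $\Vc_t={\rm span}(e_1,\dots,e_{\min\{t,n_0\}})$ and
\[
\Ac_t=\{k:t\in J_k\}\quad(t\le n_0),\qquad\Ac_t=\{1,\dots,n_0\}\quad(t>n_0).
\]
Almost every choice of $x_1,\dots,x_{t-1}$ spans $\Vc_{t-1}$, and $U_k^\ct e_t$ is a multiple of $U_k^\ct e_1$ when $t\in J_k$. This gives condition 1). Condition 2) holds because $|\Ac_t|\le\dim\Vc_t$. The total is $K\nu+n_0(T-n_0)$.

\section{Proof of Theorem \ref{thm:3}}\label{app:3}

For an admissible $\Vc$, apply Lemma~\ref{lem:train} with $\Vc_t=\Vc$ and $\Ac_t=\{k:\dim(U_k^\ct\Vc)<t\}$. This gives $\Ddl\ge KT-c(\Vc)$, and hence $\Ddl\ge KT-c^*$.

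The three converses share one step. Suppose that there are constants $c$ and $N\ge1$ such that each input $X$ has a number $\Delta\ge0$ with
\begin{align}
\log\det(I+H^\ct XX^\ct H)&\lesssim K\ell-\Delta,\label{eq:d1}\\
\Phi(X)&\ge c\ell-N\Delta-O(1).\label{eq:d2}
\end{align}
Let $T\ge K-1+N$. In Lemma~\ref{lem:Q}, split the coefficient $K+T-2j+1$ into $T-K+1$ and $2(K-j)$. By \eqref{eq:weyl} and \eqref{eq:d1},
\[
-\log Q(Y)\lesssim(T-K+1)(K\ell-\Delta)+K(K-1)\ell=KT\ell-(T-K+1)\Delta .
\]
Subtracting \eqref{eq:d2} and using Lemma~\ref{lem:fb}, we obtain
\begin{align}\label{eq:master}
\Ddl\le KT-c\qquad\text{for }T\ge K-1+N .
\end{align}

Put $p=2^\ell=1+\|X\|^2$. For an $M\times M$ matrix $B$, let $f_i(B)$ range over all products of one minor of each $U_k^\ct B$ whose orders add up to $c$; a minor of order zero is $1$. Put $\phi_c(B)=\sum_i|f_i(B)|^2$. Then $\phi_c(B)=0$ exactly when $\sum_k{\rm rank}(U_k^\ct B)<c$. The Cauchy--Binet formula gives
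\begin{align}\label{eq:cb}
\prod_k\det(I+p\,U_k^\ct BB^\ct U_k)\ge p^c\phi_c(B).
\end{align}

\subsection{Arbitrary Covariances}

Take $c=c^*$. The $K\times K$ minors of $H^\ct B$ are polynomials in the conjugated entries of the $w_k$. Let $g_j(B)$ range over their coefficients, and put $\gamma(B)=\max_j|g_j(B)|^2$.

If all $f_i(B)$ vanish, then no $K$ columns of $B$ span an admissible subspace, and so all $g_j(B)$ vanish. By Hilbert's Nullstellensatz, there is an integer $N\ge c^*$ such that every $g_j^N$ lies in the ideal generated by the $f_i$. This $N$ does not depend on $T$. It follows that $\gamma(B)^N\le C\phi_{c^*}(B)$ whenever $\|B\|\le1$.

Given $X$, let $B=(XX^\ct/p)^{1/2}$, and let $\Delta=\min\{\ell,\max\{0,-\log\gamma(B)\}\}$. Expanding in minors shows that $\det(I+pH^\ct BB^\ct H)$ is at most $p^K\gamma(B)+p^{K-1}$ times a polynomial in $\theta$. Since $\gamma$ is bounded on the unit ball, this gives \eqref{eq:d1}.

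If $\Delta<\ell$, then $\gamma(B)\ge2^{-\Delta}$, and \eqref{eq:d2} follows from \eqref{eq:cb}. If $\Delta=\ell$, it follows from $\Phi\ge0$ and $N\ge c^*$. Thus \eqref{eq:master} proves (a) with $T_0=K-1+N$.

\subsection{Commuting Covariances}

Work in the common eigenbasis, and let $S_k$ be the set of beams seen by user $k$. Let $c$ be the least total degree of a matchable set of $K$ beams. The span of such a set is admissible, and its cost is its total degree. Hence $c^*\le c$.

For a set $J$ of beams, let $\mu(J)$ be the principal minor of $I+XX^\ct$ on $J$. It is nondecreasing in $J$, and $\mu(J)\le p^{|J|}$. Every matchable set extends to one of size $K$, because the transversal matroid has rank $K$. So we can choose a matchable $J$ of size $K$ that maximizes $\mu$ among all matchable sets. Put $\Delta=K\ell-\log\mu(J)$.

A minor of $H$ vanishes unless its rows form a matchable set. By Cauchy--Binet, $\det(I+H^\ct XX^\ct H)$ is therefore at most $\mu(J)$ times a polynomial in $\theta$. This is \eqref{eq:d1}. Next, $\det\Sigma_k(X)$ is at least a constant multiple of $\mu(S_k)$, and Fischer's inequality gives
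\[
\mu(S_k)\ge\mu(J\cap S_k)\ge\frac{\mu(J)}{\mu(J\setminus S_k)}\ge p^{|J\cap S_k|}\,2^{-\Delta}.
\]
Since $\sum_k|J\cap S_k|\ge c$, this is \eqref{eq:d2} with $N=K$. For $T\ge2K-1$ we obtain $KT-c^*\le\Ddl\le KT-c$. Hence $c=c^*$, which proves (b).

\subsection{Generic Covariances}

Let $c$ be the least cost of a $K$-dimensional subspace, admissible or not. Given $X$, let $v_1,\dots,v_K$ be its top left singular vectors, and let $B$ be the projector onto their span. Put $\Delta=\sum_{j\le K}(\ell-\ell_j(X))$. Then \eqref{eq:d1} follows from \eqref{eq:weyl}.

For \eqref{eq:d2}, note that $\det\Sigma_k(X)$ is at least a constant multiple of $\det(I+\sum_ja_jU_k^\ct v_jv_j^\ct U_k)$ with $a_j=2^{\ell_j(X)}$. This determinant is multi-affine in the $a_j$, with nonnegative coefficients. Raising every $a_j$ to $p$ therefore multiplies it by at most $2^\Delta$. The function $\phi_c$ is continuous and positive on the compact set of rank-$K$ projectors, so \eqref{eq:cb} gives \eqref{eq:d2} with $N=K$. Hence $\Ddl\le KT-c$ for $T\ge2K-1$.

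It remains to estimate $c$ and $c^*$. We use a dimension count and a tangent-space argument of the kind used for the feasibility of interference alignment \cite{BCT}. Note that $(K-x)(r-x)$ is convex and decreasing for $x\le\min\{K,r\}$, and that $\rho\le\min\{K,r\}$.

For a fixed $\Vc$, the condition $\dim(U_k^\ct\Vc)=\rho_k$ has codimension $(K-\rho_k)(r-\rho_k)$ in the space of matrices $U_k$. The subspaces $\Vc$ form a variety of dimension $K(M-K)$. So, for almost every tuple, every $\Vc$ satisfies
\[
\sum_k(K-\rho_k)(r-\rho_k)\le K(M-K).
\]
By convexity, $(K-c/K)(r-c/K)\le M-K$. If $\rho>1$, this gives $c\ge K\rho$. If $\rho=1$, we use the bound $K(T-1)$ in \eqref{eq:ub} instead. This proves the upper bound in (c).

For the lower bound, put $\kappa=\lceil\rho\rceil$, $a=K-\kappa$, and $b=r-\kappa$, so that $ab\le M-K$. Consider the polynomial map
\[
\big(E,(B_k,C_k)_k\big)\longmapsto\big(U_k^\ct=[\,C_k-B_kE,\ B_k\,]\big)_k .
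\]
Here $E\in\C^{(M-K)\times K}$ and $B_k\in\C^{r\times(M-K)}$ are arbitrary, and $C_k\in\C^{r\times K}$ has rank $\kappa$. The domain is smooth and irreducible. For the image tuple, the column space $\Vc$ of $\binom IE$ has cost $K\kappa$, because $U_k^\ct\binom IE=C_k$.

Let the rows of $L_k$ and the columns of $N_k$ be bases of the left and right kernels of $C_k$. The tangent space at $C_k$ is $\{\dot C:L_k\dot CN_k=0\}$. So the differential at $E=0$ is onto if $\dot E\mapsto(L_kB_k\dot EN_k)_k$ is onto. Choose $C_k$ so that $N_k$ selects the cyclic window $\{k,\dots,k+a-1\}$ modulo $K$. Each column of $\dot E$ is then multiplied by exactly $a$ of the $b\times(M-K)$ matrices $L_kB_k$. For generic $B_k$ these $ab\le M-K$ rows are independent. Hence the map is dominant.

The subspace $\Vc$ is admissible when the determinant with rows $w_k^\ct C_k$ is not identically zero. This is a Zariski-open condition on the domain, and it holds when the row space of $C_k$ contains the $k$th unit vector for each $k$. The image of this dense open set is constructible and dense, so it contains almost every tuple. Thus $c^*\le K\lceil\rho\rceil$ for almost every tuple, which completes the proof.

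\end{document}
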